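\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage{mathrsfs}

\newcommand{\sh}{\mathscr{S}}
\newcommand{\osh}{\overline{\mathscr{S}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\pref}{\mathrm{pref}}

\newtheorem{ques}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{Shuffles of Sturmian Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any $k\ge2$ Sturmian words of the same slope, we determine all Sturmian
words which can be obtained by shuffling them. They are those lying
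lexicographically between the outputs of two greedy procedures, apart from
explicit exceptions which occur only when an invariant formed from the
intercepts takes an extreme value. Charlier, Kamae, Puzynina and Zamboni had
settled the case of two words and a target lying between them. Away from the
extreme values, the shuffle can be chosen to visit every word with bounded gaps,
and its existence is decided by a finite prefix. The underlying interval property
characterizes Sturmian words among recurrent aperiodic binary words. As an
application we find the dead set of the stepping stone model for every slope and
every non-zero intercept. We also obtain two results over arbitrary alphabets:
an infinite Lyndon word is not a shuffle of any number $k\ge 2$ of copies of
itself, and every tail of a standard episturmian word is self-shuffling.
\end{abstract}

\end{frontmatter}

\section{Introduction}

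Let $\bx=(x_1,\ldots,x_k)$, $k\ge2$, be a tuple of infinite words over a finite
alphabet $\A$. A \emph{steering word} $s=s_0s_1\cdots\in\{1,\ldots,k\}^\nats$
produces an infinite word $s(\bx)$: at step $n$ one outputs the first unread
letter of $x_{s_n}$. We call $s(\bx)$ a \emph{partial shuffle} of $\bx$, and a
\emph{shuffle} if every index occurs infinitely often in $s$. The sets of partial
shuffles and of shuffles are written $\osh(\bx)$ and $\sh(\bx)$. A word is
\emph{$k$-self-shuffling} if it is a shuffle of $k$ copies of itself, and
\emph{self-shuffling} if this holds with $k=2$.

Self-shuffling words were introduced by Charlier, Kamae, Puzynina and Zamboni
\cite{CKPZ}. They proved that the Thue-Morse word has this property, that
infinite Lyndon words do not, and that a Sturmian word has it exactly when its
intercept $\rho$ is non-zero. The last result comes from a theorem on three words
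\cite[Theorem 5.1]{CKPZ}: if $x_1\le y\le x_2$ are lexicographically ordered
Sturmian words of the same slope, then $y\in\sh(x_1,x_2)$ except when one of
$x_1,x_2$ has intercept $0$ and the other has the intercept of $y$. They also
deduced a family of shuffles of two copies of a characteristic word
\cite[Corollary 5.3]{CKPZ}. Later M\"uller, Puzynina and Rao \cite{MPR}
constructed square-free self-shuffling words, found a shift orbit closure without
self-shuffling points, and showed that each recurrent word is a shuffle of some
two points of its shift orbit closure. These results leave open the following:

\begin{ques}\label{q}
Given Sturmian words $x_1,\ldots,x_k$ of the same slope, which Sturmian words
belong to $\sh(x_1,\ldots,x_k)$?
\end{ques}

In this paper we answer Question~\ref{q} completely. Let $m(\bx)$ and $M(\bx)$ be
the words obtained by always reading from the lexicographically smallest,
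respectively largest, of the $k$ unread tails. Let $C$ be the characteristic word
of the given slope, and let $h(x)\in[0,1]$ be the intercept of $x$, with the
convention $h(0C)=0$ and $h(1C)=1$. For a Sturmian word $y$ of that slope put
\begin{equation}\label{gamma}
\gamma=\frac{h(x_1)+\cdots+h(x_k)-h(y)}{k-1}.
\end{equation}
Our main result (Theorem~\ref{main}) states that $y\in\sh(\bx)$ if and only if
\[
m(\bx)\le y\le M(\bx)
\]
and, in case $\gamma=0$ (resp.\ $\gamma=1$), no $x_j$ has $0C$ (resp.\ $1C$) as a
tail. Thus both the restriction to two words and the hypothesis on their order
are removed. For $0<\gamma<1$ we obtain in addition a steering word in which each
index occurs with bounded gaps, which strengthens the conclusion of \cite{CKPZ}
even for self-shuffles. The proof does not use the earlier theorem. Its main
point is that the two displayed inequalities can be maintained one letter at a
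time, and this replaces the ten-state algorithm of \cite{CKPZ}.

The lexicographic criterion is special to Sturmian words: it fails in the shift
orbit closure of every other recurrent aperiodic binary word. (For other
characterizations of Sturmian words by the lexicographic order, see \cite{BDZ}.)
Some of its consequences nevertheless persist over larger alphabets. The words
$0C$ and $1C$ are Lyndon, and we show that no Lyndon word is $k$-self-shuffling
for any $k$. This does not follow from the case $k=2$, since a
$3$-self-shuffling word need not be self-shuffling \cite[\S2]{CKPZ}. On the
positive side, we show that all standard episturmian words, such as the
Tribonacci word, are self-shuffling, and that so are their tails.

In \S2 we collect three lemmas on partial shuffles. In \S3 we prove the main
theorem and the characterization of Sturmian words. In \S4 we turn the criterion
into a finite test and apply it to the stepping stone model of \cite{CKPZ}.
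Lyndon words are treated in \S5 and episturmian words in \S6. Two open questions
close the paper.

\section{General properties}

Throughout, $\A$ is linearly ordered (with $0<1$ in the binary case) and $\le$ is
the lexicographic order. We write $T$ for the shift, $\pref_n(x)$ for the prefix
of $x$ of length $n$, and $|u|_a$ for the number of occurrences of $a$ in $u$.
The \emph{tails} of $x$ are the words $T^nx$ with $n\ge0$.

The map $s\mapsto s(\bx)$ is continuous, so $\osh(\bx)$ is compact. We define
$m(\bx)$ and $M(\bx)$ to be its least and greatest elements; Lemma~\ref{greedy}
shows that this agrees with the description given in \S1. Constant steering words
give
\begin{equation}\label{triv}
m(\bx)\le x_j\le M(\bx)\qquad(1\le j\le k).
\end{equation}
Let $\bx^j$ denote the tuple obtained from $\bx$ by replacing $x_j$ with $Tx_j$.

\begin{definition}
A \emph{state} is a pair $(y;\bx)$ with $y\in\A^\nats$. If $y$ and $x_j$ begin in
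the same letter, the \emph{move} $j$ leads from $(y;\bx)$ to $(Ty;\bx^j)$. A
state is \emph{alive} if an infinite sequence of moves starts from it, that is,
if $y\in\osh(\bx)$. It is \emph{sandwiched} if $x_i\le y\le x_l$ for some $i$
and $l$.
\end{definition}

The first lemma is folklore for finite words.

\begin{lemma}\label{greedy}
Let $c$ be the first letter of $x_j$. If $x_j$ is a largest entry of $\bx$, then
$M(\bx)=cM(\bx^j)$. If it is a smallest entry, then $m(\bx)=c\,m(\bx^j)$.
\end{lemma}

\begin{proof}
By symmetry we treat only the first assertion. Given a steering word $s$
beginning in $l\ne j$, we must find $s'$ beginning in $j$ with
$s'(\bx)\ge s(\bx)$. Let a bar denote the exchange of $j$ and $l$. If $x_j=x_l$,
take $s'=\bar s$. Otherwise $x_l$ begins in $pa$ and $x_j$ in $pb$, for a word
$p$ and letters $a<b$.

Let $t$ be the shortest non-empty prefix of $s$ with $|t|_l=|t|_j$ or
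$|t|_l=|p|+1$. Every shorter non-empty prefix $t'$ satisfies
$|t'|_j<|t'|_l\le|p|$, so $t'$ and $\bar{t'}$ have the same output. In
particular, if $t$ does not exist then $\bar s(\bx)=s(\bx)$. If $|t|_l=|t|_j$,
then this number is at most $|p|$, and replacing the prefix $t$ of $s$ by
$\bar t$ leaves $s(\bx)$ unchanged. If $|t|_l=|p|+1$, then the last step of $t$
outputs $a$ and that of $\bar t$ outputs $b$, whence $\bar s(\bx)>s(\bx)$.
\end{proof}

\begin{lemma}\label{advance}
Let $\A=\{0,1\}$ and let $(y;\bx)$ be alive. If $x_j$ begins in $0$ and
$y\le x_j$, then $m(\bx^j)\le Ty\le M(\bx^j)$.
\end{lemma}

\begin{proof}
The word $y$ begins in $0$, so $Ty\le Tx_j\le M(\bx^j)$. Write $y=s(\bx)$. If $j$
does not occur in $s$, then $y\in\osh(\bx^j)$ and $m(\bx^j)\le y=0Ty\le Ty$.
Otherwise write $y=p0w$, where the displayed $0$ is the first letter read from
$x_j$. Then $pw\in\osh(\bx^j)$. Since $0pw\le p0w=0Ty$, we get
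$m(\bx^j)\le pw\le Ty$.
\end{proof}

\begin{lemma}\label{cross}
Suppose a sequence of moves visits a state $(y;\bx)$ in which some $x_j$ is
larger than $y$, and also a state in which some $x_j$ is smaller than $y$. Then
it visits a sandwiched state.
\end{lemma}

\begin{proof}
In a state which is not sandwiched, the $x_j$ are either all larger than $y$ or
all smaller than $y$. The move $j$ preserves the comparison between $x_j$ and
$y$, so it cannot lead from one of these types to the other.
\end{proof}

\section{A characterization of shuffles of Sturmian words}

Fix an irrational $\alpha\in(0,1)$ and let $X_\alpha$ be the set of Sturmian
words of slope $\alpha$. By the theorem of Morse and Hedlund \cite{MH} (see
\cite[Chapter 2]{Lo}), a binary word $x$ lies in $X_\alpha$ if and only if
\begin{align*}
&|\pref_n(x)|_1=\lfloor h+n\alpha\rfloor \text{ for all } n,
&&\text{for some } h\in[0,1),\text{ or}\\
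&|\pref_n(x)|_1=\lceil h+n\alpha\rceil-1 \text{ for all } n,
&&\text{for some } h\in(0,1].
\end{align*}
In both cases $h=\sup_n(|\pref_n(x)|_1-n\alpha)$. We call this number the
\emph{height} $h(x)$; the intercept $\rho(x)$ is its class modulo $1$. The
characteristic word $C$ has height $\alpha$, and the only words of heights $0$
and $1$ are $0C$ and $1C$ respectively. If $x$ begins in $a$, then
\begin{equation}\label{step}
h(Tx)=h(x)+\alpha-a.
\end{equation}
Thus $h(T^nx)\equiv h(x)+n\alpha \pmod 1$, and these numbers are dense in
$[0,1]$. Comparing the numbers of $1$'s in prefixes shows that $h(x)<h(y)$
implies $x<y$. In particular we have the classical inequalities
\begin{equation}\label{extreme}
0C\le x\le 1C\qquad(x\in X_\alpha).
\end{equation}

For a state whose entries lie in $X_\alpha$, define $\gamma$ by \eqref{gamma}, or
equivalently by
\begin{equation}\label{mean}
\sum_{j=1}^k\big(h(x_j)-h(y)\big)=(k-1)\big(\gamma-h(y)\big).
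\end{equation}
By \eqref{step}, \emph{moves preserve $\gamma$}. For self-shuffles with $k=2$,
this is the relation behind the dynamical embedding in \cite[\S6]{CKPZ}.
Exchanging the two letters maps $X_\alpha$ onto $X_{1-\alpha}$, reverses the
order, and replaces $h$ and $\gamma$ by $1-h$ and $1-\gamma$. This is the
symmetry invoked below.

A shuffle of words of $X_\alpha$ contains the letter $1$ with frequency $\alpha$.
So in Question~\ref{q} only targets $y\in X_\alpha$ need to be considered.

\begin{theorem}\label{main}
Let $k\ge2$ and $x_1,\ldots,x_k,y\in X_\alpha$. Then $y\in\sh(x_1,\ldots,x_k)$ if
and only if
\begin{enumerate}
\item[(i)] $m(\bx)\le y\le M(\bx)$, and
\item[(ii)] if $\gamma=0$ then no $x_j$ has $0C$ as a tail, and if $\gamma=1$
then no $x_j$ has $1C$ as a tail.
\end{enumerate}
Condition {\rm(i)} implies $0\le\gamma\le1$. If {\rm(i)} holds and $0<\gamma<1$,
then $y=s(\bx)$ for a steering word $s$ in which every factor of length $B$
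contains all $k$ indices, where $B$ depends only on $\alpha$, $\gamma$ and $k$.
\end{theorem}

We give two consequences and some examples before the proof.

\begin{corollary}\label{sandwich}
Let $x_1,\ldots,x_k,y\in X_\alpha$ satisfy $\min_jx_j\le y\le\max_jx_j$. Then
$y\in\sh(\bx)$ if and only if $\gamma\notin\{0,1\}$.
\end{corollary}

\begin{proof}
Condition (i) holds by \eqref{triv}. If $\gamma=0$, then
$\sum_jh(x_j)=h(y)\le\max_jh(x_j)$. So one $x_j$ has the height of $y$, the
others equal $0C$, and (ii) fails. The case $\gamma=1$ is symmetric.
\end{proof}

For $k=2$ this is \cite[Theorem 5.1]{CKPZ}. Indeed, we just saw that
$\gamma\in\{0,1\}$ puts us in one of the exceptional cases recalled in \S1, and
in those cases $\gamma$ is an integer. When all the words equal $x$ we have
$\gamma=h(x)$, whence:

\begin{corollary}
A Sturmian word $x$ with $\rho(x)\ne0$ can be written
$x=\prod_iU_iV_i=\prod_iU_i=\prod_iV_i$ with non-empty words $U_i,V_i$ of bounded
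length. If $\rho(x)=0$, then $x$ is not $k$-self-shuffling for any $k\ge2$.
\end{corollary}

\begin{remark}
Without the hypothesis of Corollary~\ref{sandwich}, the condition $0<\gamma<1$ is
neither sufficient nor necessary. If $k=2$, $\alpha<1/2$, $h(x_1)=h(x_2)=1/2$ and
$1-\alpha<h(y)<1$, then $0<\gamma<1$, but $y$ begins in $1$ while $x_1$ and $x_2$
begin in $0$.

In the other direction, let $y\in X_\alpha$ not have $0C$ as a tail. Cut it as
$y=w_0w_1\cdots$ at the times $0=n_0<n_1<\cdots$ at which $h(T^ny)$ reaches a new
minimum. Then $d_i=|w_i|_1-\alpha|w_i|$ is positive and
$h(T^{n_i}y)=\sum_{l\ge i}d_l$. Partition $\nats$ into infinite sets
$I_1,\ldots,I_k$, and put $x_j=\prod_{i\in I_j}w_i$ and $g_j=\sum_{i\in I_j}d_i$.
If the letter following a prefix $p$ of $x_j$ occupies position
$n\in[n_i,n_{i+1})$ in $y$, then
\[
g_j+\alpha|p|-|p|_1=h(T^ny)-\sum_{l\ge i,\ l\notin I_j}d_l\in(0,1].
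\]
Hence $x_j\in X_\alpha$ and $h(x_j)=g_j$. Here $y\in\sh(\bx)$, although
$\gamma=0$ and $y$ is larger than every $x_j$.
\end{remark}

The proof of Theorem~\ref{main} rests on the corresponding statement for partial
shuffles, which has no exceptional cases.

\begin{proposition}\label{interval}
Let $x_1,\ldots,x_k,y\in X_\alpha$. The state $(y;\bx)$ is alive if and only if
$m(\bx)\le y\le M(\bx)$. In particular, it is alive if it is sandwiched.
\end{proposition}

\begin{proof}
The inequalities are clearly necessary. For the converse it suffices to show that
a state satisfying them admits a move to another such state. By symmetry assume
$y=0y'$, and number the words so that $x_1\le\cdots\le x_k$. Since $m(\bx)\le y$,
Lemma~\ref{greedy} shows that $x_1$ begins in $0$ and that $m(\bx^1)\le y'$. So
the move $1$ will do whenever $y'\le M(\bx^1)$.

\medskip\noindent{\bf Case 1.} Suppose $x_k$ begins in $1$. Reading this letter
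and then all of $Tx_1$ shows that $1\,Tx_1\in\osh(\bx^1)$. By \eqref{extreme} we
have $Tx_1\ge C$ and $y'\le1C$. Hence
\[
y'\le 1C\le 1\,Tx_1\le M(\bx^1).
\]

\noindent{\bf Case 2.} Suppose $x_k$ begins in $0$. Then $y'\le M(\bx^k)$ by
Lemma~\ref{greedy}. Note that $x_1$ is an entry of $\bx^k$ and $x_k$ is an entry
of $\bx^1$. So if $y'>M(\bx^1)$, then \eqref{triv} gives
\[
m(\bx^k)\le x_1\le x_k\le M(\bx^1)<y',
\]
and the move $k$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\eta(n)=h(T^ny)$. Given an infinite sequence of moves from $(y;\bx)$, let
$h_j(n)$ be the height of the unread tail of $x_j$ after $n$ moves. The
invariance of $\gamma$ reads
\begin{equation}\label{cons}
h_1(n)+\cdots+h_k(n)=(k-1)\gamma+\eta(n).
\end{equation}

We first prove necessity. Let $y\in\sh(\bx)$, and fix a sequence of moves using
each index infinitely often. Condition (i) is clear. If (ii) fails, we may assume
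by symmetry that $\gamma=0$ and $h_1(n_0)=0$ for some $n_0$. As $\alpha$ is
irrational, for each $j$ there is at most one $i$ with $h(T^ix_j)=0$. So there is
$n_1>n_0$ such that $h_j(n)>0$ for all $j$ and all $n\ge n_1$. By density we can
choose $n\ge n_1$ such that $\eta(n)$ is smaller than every positive $\eta(l)$
with $l<n$. Let $i\ge1$ be the number of letters read from $x_1$ between the
times $n_0$ and $n$. Then $h_1(n)\equiv i\alpha\pmod1$, and \eqref{cons} yields
\[
\eta(n-i)\equiv\eta(n)-h_1(n)=h_2(n)+\cdots+h_k(n)\pmod 1.
\]
The right-hand side lies strictly between $0$ and $\eta(n)\le1$, so it equals
$\eta(n-i)$. This contradicts the choice of $n$.

We turn to sufficiency. Assume (i). By Proposition~\ref{interval} there is an
infinite sequence of moves. The left-hand side of \eqref{cons} lies in $[0,k]$
and the $\eta(n)$ are dense in $[0,1]$, so $0\le\gamma\le1$.

Suppose that $\gamma=0$ and that (ii) holds. If the index $j$ were used only
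finitely often, then $h_j(n)$ would eventually be a positive constant. This is
impossible since $h_j(n)\le\eta(n)$ by \eqref{cons}. Hence $y\in\sh(\bx)$. The
case $\gamma=1$ is symmetric.

Finally let $0<\gamma<1$ and put $\varepsilon=\min\{\gamma,1-\gamma\}/3$. Choose
$N$ so that any $N$ consecutive points of an orbit of the rotation by $\alpha$
meet every open arc of length $\varepsilon$.

\medskip\noindent{\bf Claim.} \emph{Let $(y;\bx)$ be any alive state with entries
in $X_\alpha$ and invariant $\gamma$, and let $1\le j\le k$. Some sequence of at
most $2N$ moves, one of which is $j$, leads from it to an alive state.}

\medskip
Follow the first $N$ moves of an infinite sequence. If $j$ is among them, we are
done. Otherwise $x_j$ is untouched, and we may stop at an alive state in which
the height of the target lies in any prescribed open subinterval of $(0,1)$ of
length $\varepsilon$. We again call this state $(y;\bx)$.

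\medskip\noindent{\bf Case 1.} Suppose $|h(x_j)-\gamma|\le2\varepsilon$, so that
$\varepsilon\le h(x_j)\le1-\varepsilon$. By symmetry assume that $x_j$ begins in
$0$. Stop when $0<h(y)<\varepsilon$. Then $y<x_j$, so the move $j$ is allowed. By
Lemma~\ref{advance} and Proposition~\ref{interval} it leads to an alive state.

\medskip\noindent{\bf Case 2.} Suppose $|h(x_j)-\gamma|>2\varepsilon$. By
symmetry assume $h(x_j)<\gamma-2\varepsilon$. Stop when
$\gamma-2\varepsilon<h(y)<\gamma-\varepsilon$. In \eqref{mean} the $j$-th term is
negative and the sum exceeds $(k-1)\varepsilon$. Hence
$h(x_l)>h(y)+\varepsilon$ for some $l\neq j$. Now $x_j<y<x_l$, and
Proposition~\ref{interval}, applied to the pair $(x_j,x_l)$, provides an infinite
sequence of moves using only $j$ and $l$. If its first $N$ moves were all equal
to $l$, then \eqref{step} would give
\[
h(T^ny)<h(T^nx_l)-\varepsilon\le1-\varepsilon\qquad(0\le n<N),
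\]
contrary to the choice of $N$. This proves the claim.

\medskip
Apply the claim for $j=1,\ldots,k$ in turn, and repeat indefinitely. The
resulting steering word produces the original word $y$, and it is a product of
words of length at most $2kN$ each containing every index. So we may take
$B=4kN$.
\end{proof}

We next show that even the sandwiched case of Proposition~\ref{interval} holds
only for Sturmian words.

\begin{theorem}\label{converse}
Let $x\in\{0,1\}^\nats$ be recurrent and aperiodic, with shift orbit closure $X$.
Then $x$ is Sturmian if and only if $y\in\osh(u,v)$ for all $u,y,v\in X$ with
$u\le y\le v$.
\end{theorem}

\begin{proof}
One direction is contained in Proposition~\ref{interval}. Suppose $x$ is not
Sturmian. Then it is unbalanced, so there is a palindrome $w$ such that $0w0$ and
$1w1$ are factors of $x$ \cite[Proposition 2.1.3 and Theorem 2.1.5]{Lo}. Take $w$
as short as possible.

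We claim that, up to exchanging the letters, $01w1$ and $10w$ are factors. If $w$
is empty this follows from recurrence. Otherwise $00$ and $11$ are not both
factors, and we may assume that $11$ is not. A non-initial occurrence of $1w1$
then gives the factor $01w1$. If $w=0^n$, then $0^{n+2}$ occurs somewhere after a
$1$, so $10w$ is a factor. If $w$ begins in $0^n1$, then $10^n1$ is a factor, so
by minimality $0^{n+2}$ is not. Thus every non-initial occurrence of $0w$ is
preceded by $1$, and the claim follows.

Choose $u,y,v\in X$ beginning in $0w0$, $01w1$ and $10w$ respectively. Since
$w0<1w$ we have $u<y<v$. Suppose $y\in\osh(u,v)$. As $01w1$ is a prefix of
neither $u$ nor $v$, it is a shuffle of non-empty prefixes of both. These are
either $0w0$ and $1$, or $0p$ and $10q$, where $p$ and $q$ are prefixes of $w$
with $|p|+|q|=|w|$. In the second case $|p|_1+|q|_1=|w|_1$, because $w$ is a
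palindrome. Either way the two prefixes together contain $|w|_1+1$ letters $1$,
whereas $01w1$ contains $|w|_1+2$, a contradiction.
\end{proof}

\section{A finite test and the stepping stone model}

For $0<\gamma<1$, a sequence of moves can only get stuck near its beginning or
through a wrong choice. More precisely:

\begin{theorem}\label{finite}
Let $x_1,\ldots,x_k,y\in X_\alpha$ with $0<\gamma<1$. Let $n$ be such that
$h(T^ly)-\gamma$ takes both a positive and a negative value for $0\le l\le n$.
Then $y\in\sh(\bx)$ if and only if $\pref_n(y)$ is a shuffle of (possibly empty)
prefixes of $x_1,\ldots,x_k$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, consider a sequence of $n$ moves from $(y;\bx)$.
By \eqref{mean}, when the height of the target is below $\gamma$, one of the $k$
unread tails is larger than the target. When it is above $\gamma$, one of them is
smaller. By Lemma~\ref{cross} the sequence visits a sandwiched state, which is
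alive by Proposition~\ref{interval}. Hence $(y;\bx)$ is alive, and
Theorem~\ref{main} applies.
\end{proof}

We recall the stepping stone model of \cite[\S6]{CKPZ}. Let
$\mathbb{T}=\mathbb{R}/\mathbb{Z}$, write $\{t\}$ for the fractional part of $t$,
and for $0<\rho<1$ set
\[
K=\big\{(\xi,\zeta)\in\mathbb{T}^2:\
\{\xi+\rho\}+\{\zeta+\rho\}-\{\xi+\zeta+\rho\}=\rho\big\}.
\]
The \emph{dead set} $D$ is the smallest set which includes
$\mathbb{T}^2\setminus K$ and which contains $(\xi,\zeta)$ whenever it contains
both $(\xi+\alpha,\zeta)$ and $(\xi,\zeta+\alpha)$. In \cite{CKPZ} it is computed
for $(1-\rho)/2<\alpha<\min\{\rho,1-\rho\}$. Let $z_t\in X_\alpha$ be the word
defined by $|\pref_n(z_t)|_1=\lfloor\{t+\rho\}+n\alpha\rfloor$.

\begin{corollary}
For every irrational $\alpha\in(0,1)$ and every $\rho\in(0,1)$,
\[
\mathbb{T}^2\setminus D=\big\{(\xi,\zeta)\in K:\
m(z_\xi,z_\zeta)\le z_{\xi+\zeta}\le M(z_\xi,z_\zeta)\big\}.
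\]
Moreover $D$ is a finite union of polygons (each with part of its boundary),
along whose sides one of $\xi$, $\zeta$, $\xi+\zeta$ is constant.
\end{corollary}

\begin{proof}
A point lies outside $D$ exactly when it starts an infinite path in $K$ with
steps $(\alpha,0)$ and $(0,\alpha)$. Indeed, a point outside $D$ has a successor
outside $D$, while the set of points starting no such path has both properties
required of $D$.

Attach to $(\xi,\zeta)$ the state $(z_{\xi+\zeta};z_\xi,z_\zeta)$. The point lies
in $K$ if and only if this state has $\gamma=\rho$. A step shifts the target and
one of the other two words. By \eqref{step} it preserves $\gamma$ if and only if
these begin in the same letter. So paths in $K$ correspond to sequences of moves,
and the formula follows from Proposition~\ref{interval}.

In Theorem~\ref{finite} one can choose $n$ depending only on $\alpha$ and $\rho$.
Thus, within $K$, membership in $D$ depends only on the prefixes of length $n$ of
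the three words. The map $t\mapsto\pref_n(z_t)$ is constant on each of finitely
many arcs covering $\mathbb{T}$, and $K$ is itself a finite union of polygons of
the stated kind. This gives the last assertion.
\end{proof}

\section{Infinite Lyndon words are not $k$-self-shuffling}

An infinite word is \emph{Lyndon} if, for some order on $\A$, it is smaller than
$T^n$ of itself for every $n\ge1$. A non-empty finite word is Lyndon for that
order if it is smaller than all its proper non-empty suffixes. A \emph{border} of
a finite word is a non-empty proper prefix which is also a suffix. We use a
theorem of Radford \cite{Ra} (see also \cite[Theorem 6.1]{Re}): \emph{if
$\ell_1\ge\cdots\ge\ell_r$ are finite Lyndon words, then $\ell_1\cdots\ell_r$ is
the largest of their shuffles.} The case $k=2$ of the next theorem is contained
in \cite[Theorem 4.2]{CKPZ}.

\begin{theorem}
An infinite Lyndon word $y$ is not $k$-self-shuffling for any $k\ge2$.
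\end{theorem}

\begin{proof}
If $v$ is a prefix of $y$, then $vy\le v\,T^{|v|}y=y$. By induction,
\begin{equation}\label{prod}
py\le y\quad\text{for every finite product $p$ of prefixes of $y$.}
\end{equation}
The shortest border of a bordered word is unbordered. Removing it repeatedly from
the right, we write each prefix of $y$ as a product of unbordered prefixes. An
unbordered prefix $v$ is a finite Lyndon word, since each proper non-empty suffix
of $v$ is at least as large as the prefix of $y$ of the same length, and differs
from it.

There are infinitely many unbordered prefixes. Otherwise K\"onig's lemma would
give a factorization $y=v_0v_1v_2\cdots$ into non-empty prefixes. By \eqref{prod}
we would get $T^{|v_0|}y=\lim_n v_1\cdots v_ny\le y$, which is false.

Now suppose $y$ is $k$-self-shuffling. Take an unbordered prefix $v$ so long that
at least two copies of $y$ contribute to it. Factoring their contributions, we
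see that $v$ is a shuffle of unbordered prefixes $\ell_1\ge\cdots\ge\ell_r$ of
$y$ with $r\ge2$. Radford's theorem and \eqref{prod} give
$v\le\ell_1\cdots\ell_r\le v$. Hence $\ell_r$ is a border of $v$, a
contradiction.
\end{proof}

\section{Standard episturmian words are self-shuffling}

For $a\in\A$ let $L_a$ be the morphism given by $a\mapsto a$ and $b\mapsto ab$
for $b\ne a$. We use the following description \cite{DJP,JP}: a word $C$ is
\emph{standard episturmian} if and only if there are letters $a_1,a_2,\ldots$ and
infinite words $C_0=C,C_1,C_2,\ldots$ with $C_{n-1}=L_{a_n}(C_n)$ for all
$n\ge1$. Each $C_n$ is then standard episturmian and begins in $a_{n+1}$. The
class contains the characteristic Sturmian and Arnoux-Rauzy words.

\begin{theorem}\label{epi}
Every tail of a standard episturmian word, including the word itself, is
self-shuffling.
\end{theorem}

Put $\mu_n=L_{a_1}\circ\cdots\circ L_{a_n}$, so that $C=\mu_n(C_n)$. Let $u_0$ be
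the empty word, and set $u_{n+1}=\mu_n(a_{n+1})u_n$ and $P_n=|u_n|$. The $u_n$
are the palindromic prefixes of $C$ \cite{JP}. We need only the following
standard facts about them.

\begin{lemma}\label{facts}
Let $n\ge0$.
\begin{enumerate}
\item[(a)] For every infinite word $z$, the word $\mu_n(z)$ begins in $u_n$.
\item[(b)] If $b\ne a_{n+1}$, then $|\mu_{n+1}(b)|>P_n$.
\item[(c)] If $b\in\{a_1,\ldots,a_n\}$, then $|\mu_n(b)|\le P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows by induction, since $L_{a_{n+1}}(z)$ begins in $a_{n+1}$. In
passing from $n$ to $n+1$, the number $P_n$ and each $|\mu_n(b)|$ with
$b\ne a_{n+1}$ increase by $|\mu_n(a_{n+1})|$, while the image of $a_{n+1}$ is
unchanged. By induction this gives (c), and also $|\mu_n(b)|+|\mu_n(c)|>P_n$ for
distinct letters $b,c$. Taking $c=a_{n+1}$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{epi}]
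We first treat $C$ itself. If the sequence $(a_n)$ is eventually constant, then
$C$ is purely periodic and hence self-shuffling, so assume it is not. As
$C=\lim u_n$, every letter of $C$, and hence of each $C_n$, is one of the $a_i$.
Fix $n_0\ge1$ such that all these letters occur among $a_1,\ldots,a_{n_0}$.

Write $(i,j)$ for the state $(T^{i+j}C;T^iC,T^jC)$; these are the coordinates of
the graph in \cite[\S2]{CKPZ}. Call $i$ an \emph{$n$-cut} if $i=|\mu_n(p)|$ for a
prefix $p$ of $C_n$. Every $(n+1)$-cut is an $n$-cut. By Lemma~\ref{facts}(a),
the prefix $u_n$ occurs in $C$ at every $n$-cut $i$. Reading from the second copy
therefore takes us
\begin{equation}\label{up}
\text{from $(i,j)$ to $(i,j')$ whenever $i$ is an $n$-cut and $j\le j'\le P_n$.}
\end{equation}

\noindent{\bf Claim.} \emph{If $n\ge n_0$ and $i$ is an $n$-cut, then a sequence
of moves leads from $(i,P_{n-1})$ to $(i',P_n)$ for some $(n+1)$-cut $i'\ge i$.}

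\medskip
If $i$ is an $(n+1)$-cut, apply \eqref{up}. Otherwise the prefix of $C_n$
defining $i$ ends in the middle of a block $L_{a_{n+1}}(b)=a_{n+1}b$. Put
$r=|\mu_n(b)|$, so that $i'=i+r$ is an $(n+1)$-cut. By Lemma~\ref{facts}(c) we
have $r\le P_n$. Since $u_n$ occurs at both $i$ and $i+r$, the factor of $C$ of
length $P_n+r$ at position $i$ has period $r$.

The interval $[P_{n-1},P_n]$ contains a multiple $j$ of $r$. Indeed, if
$b\ne a_n$ we can take $j=r$ by Lemma~\ref{facts}(b), and if $b=a_n$ then
$r=P_n-P_{n-1}$. By periodicity, the factors of length $r$ at positions $i$ and
$i+j$ coincide, so from $(i,j)$ we may read $r$ letters of the first copy.
Together with \eqref{up} this gives
\[
(i,P_{n-1})\longrightarrow(i,j)\longrightarrow(i',j)\longrightarrow(i',P_n),
\]
which proves the claim.

\medskip
Choose a positive $n_0$-cut $i_{n_0}$. From $(0,0)$ we move to $(i_{n_0},0)$ and
then, by \eqref{up}, to $(i_{n_0},P_{n_0-1})$. The claim extends this to an
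infinite sequence of moves through states $(i_n,P_{n-1})$, where the $i_n$ are
non-decreasing and $i_n$ is a positive $n$-cut. Clearly $P_n\to\infty$. For the
infinitely many $n$ with $a_{n+1}\ne a_n$ we have
$i_n\ge|\mu_n(a_{n+1})|>P_{n-1}$, so $i_n\to\infty$ as well. Thus $C$ is
self-shuffling.

For the other tails we conjugate, as in \cite[Proposition 2.4]{CKPZ}. Let $p$ be
a prefix of $C$ and take $n$ with $P_n\ge|p|$. By Lemma~\ref{facts}(a), each word
$\mu_n(b)p$ begins in $p$. So the equations $p\,\tau(b)=\mu_n(b)p$ define a
non-erasing morphism $\tau$, and $T^{|p|}C=\tau(C_n)$. The word $C_n$ is
self-shuffling by the first part. Applying $\tau$ to the blocks of a self-shuffle
of $C_n$ gives one of $T^{|p|}C$.
\end{proof}

\section{Open questions}

Theorem~\ref{main} requires a common slope. Without it, $\gamma$ is no longer
preserved by moves and \eqref{extreme} is not available.

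\begin{question}
For which irrational $\alpha_1<\beta<\alpha_2$ is some Sturmian word of slope
$\beta$ a shuffle of Sturmian words of slopes $\alpha_1$ and $\alpha_2$?
\end{question}

Theorem~\ref{epi} concerns only countably many points of each episturmian shift.

\begin{question}
Which points of the shift orbit closure of the Tribonacci word are
self-shuffling?
\end{question}

\end{document}
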